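\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbf R}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\Sph}{{\mathbf S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Length}{\operatorname{Length}}
\newcommand{\Energy}{\operatorname{Energy}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\UW}{\operatorname{UW}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\eqr}[1]{(\ref{#1})}

\begin{document}

\title{Width, volume and torus symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A non-trivial sweepout of a closed Riemannian manifold $M^n$ by short
closed curves produces a short closed geodesic. Gromov asked in \cite{G}
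whether $M$ always has a closed geodesic of length at most
$c(n)\Vol(M)^{1/n}$. We construct sweepouts of this size on manifolds with
half-dimensional torus symmetry and obtain the following; see Theorems
\ref{t:main} and \ref{t:geo}:

\begin{quote}
If a torus of dimension $n/2$ acts on $M$ effectively, by isometries and
with a fixed point, then $M$ has a non-constant closed geodesic of length
at most $12\,n^{3/2}\Vol(M)^{1/n}$.
\end{quote}

\noindent
No bound on the curvature or the diameter is assumed, and the constant does
not depend on the topology of $M$ or on the action. The result applies to
every torus-invariant metric on an even-dimensional sphere, on a complex
projective space or on any smooth compact toric variety. The orbit space
has dimension $n/2$ and its geometry is unrestricted. Round spheres show
that $n^{3/2}$ cannot be replaced by anything of lower order than $n^{1/2}$.

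The sweepout method is due to Birkhoff, \cite{B}; we measure sweepouts by
their width, as Colding and Minicozzi do in \cite{CM}. Gromov proved his
inequality for essential manifolds, where one can minimize length in a
homotopy class. For simply connected manifolds it was proven by Croke for
the $2$-sphere, \cite{Cr}, and by Treibergs and Croke for convex
hypersurfaces, \cite{Tr}, \cite{Cr}. On a general closed manifold the volume
bounds the length of a stationary geodesic net, \cite{NR}, and of a
geodesic loop, \cite{Sa}, but these need not be closed geodesics; cf.\ also
\cite{K} for curves on minimal surfaces in $\CC P^2$. The closest earlier
results for symmetric metrics that we know are the sharp inequalities for
$2$-spheres of revolution in \cite{ABHS} and for their orbifold analogs in
\cite{LS}. Our theorem is a non-sharp version of \cite{ABHS} in every even
dimension. It is not an answer to Gromov's question for arbitrary metrics:
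the symmetry is used throughout, and the underlying bound on Birkhoff's
width fails once the dimension of the torus is lowered by one; see
subsection \ref{ss:small}.

When $n>2$ one cannot simply pass to the invariant $2$-spheres in $M$. They
are totally geodesic, but multiplying the metric by a large factor on a thin
neighborhood makes all of their closed geodesics long and hardly changes the
volume. Instead, we sweep out by curves that carry out a fixed rotation in
several installments, each at a nearby point where it is cheap. If these
curves cannot travel from one zero of the rotation to another, then they are
blocked by a wall. We do not look for a single ball of large volume in this
wall. We show that each value of the angular momentum in a simplex of
definite size can be attained, at speed at most one, over a set of orbits of
definite measure. Integrating over the simplex bounds the volume of $M$ from
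below.

As an application, we bound Birkhoff's width of a symplectic toric manifold
by the volume of any invariant metric. This also gives short closed
geodesics when the torus only acts by uniformly Lipschitz maps; see Theorem
\ref{t:toric}.

\section{Existence of short sweepouts by curves}\label{s:two}

In this section $M$ is a closed, connected, oriented Riemannian manifold of
dimension $n=2m$. A torus $T$ of dimension $m$ acts on $M$ effectively by
isometries and fixes a point $p$. An isometry that fixes $p$ is determined
by its differential there, so $T$ is a maximal torus of $SO(T_pM)$. Hence we
can identify $T$ with $\RR^m/\ZZ^m$ and $T_pM$ with $\CC^m$ so that the image
$e^{\xi}\in T$ of $\xi\in\RR^m$ acts by
\begin{equation}\label{e:lin}
 (z_1,\dots,z_m)\mapsto
 (e^{2\pi i\xi^1}z_1,\dots,e^{2\pi i\xi^m}z_m)\,.
\end{equation}
Let $\xi_M$ be the Killing field generated by $\xi$ and set
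$|\xi|_x=|\xi_M(x)|$. This is a seminorm on $\RR^m$ which depends only on
the orbit of $x$. Put
\[
 u=(1,\dots,1)\,,\qquad \sigma=e^{u/2}\,.
\]
Then $\sigma$ is an isometric involution and $p$ is an isolated fixed point
of $\sigma$. We give $X=M/T$ the orbit distance.

\subsection{The width}

Let $\Lambda^{\sigma}$ be the space of $W^{1,2}$ maps $\gamma:\RR/\ZZ\to M$
with $\gamma(t+\frac12)=\sigma\gamma(t)$. The energy of $\gamma$ is
$\int_0^1|\gamma'|^2$. It is at least $\Length^2(\gamma)$, with equality
when $\gamma$ has constant speed. Let $\Omega$ be the set of continuous
paths $\tau\mapsto\gamma_\tau$ in $\Lambda^\sigma$, $0\le\tau\le1$, that
start at the point curve $p$ and end at a point curve $q\ne p$ with
$u_M(q)=0$. The width is
\begin{equation}\label{e:w}
 W=\inf_{\Omega}\ \max_{\tau\in[0,1]}\ \Energy(\gamma_\tau)\,.
\end{equation}
We will see in Section \ref{s:geo} that $W$ is the square of the length of a
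non-constant closed geodesic. The main theorem is the following.

\begin{Thm}\label{t:main}
The set $\Omega$ is non-empty and
\begin{equation}\label{e:main}
 W\le 64\,n^3\,\Vol(M)^{2/n}\,.
\end{equation}
\end{Thm}

The proof is in subsection \ref{ss:proof}. The next two subsections
introduce the curves in the sweepout and the two facts used to estimate the
volume. The properties of the curves are verified in Section \ref{s:tours},
and Lemma \ref{l:dh} is proven in Appendix \ref{s:A}.

\subsection{Tours}\label{ss:tours}

A \emph{tour} at $x\in M$ is a list
\[
 (v_1,\xi_1),\dots,(v_{2m},\xi_{2m})\in T_xM\times\RR^m
 \qquad\text{with}\qquad \xi_1+\dots+\xi_{2m}=u\,.
\]
Let $c_i(t)=\exp_x(tv_i)$ for $0\le t\le1$, let $y_i=c_i(1)$, and let
$h_i=e^{(\xi_1+\dots+\xi_i)/2}$, so that $h_0$ is the identity and
$h_{2m}=\sigma$. The $i$-th leg of the tour runs from $h_{i-1}x$ to $h_ix$
in three steps.

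\vskip1mm\noindent{\bf Step 1}: Follow the geodesic $h_{i-1}c_i$ to
$h_{i-1}y_i$.

\vskip1mm\noindent{\bf Step 2}: Follow the orbit
$t\mapsto e^{t\xi_i/2}h_{i-1}y_i$, $0\le t\le 1$, to $h_iy_i$.

\vskip1mm\noindent{\bf Step 3}: Follow the geodesic $h_ic_i$ backwards to
$h_ix$.

\vskip1mm\noindent
Together the legs form a path from $x$ to $\sigma x$. Follow this path by its
image under $\sigma$ and parametrize with constant speed. The result is the
\emph{curve of the tour}. It lies in $\Lambda^\sigma$ and its length is
\begin{equation}\label{e:len}
 4\sum_i|v_i|+\sum_i|\xi_i|_{y_i}\,.
\end{equation}
The \emph{trivial tour} at $x$ has all $v_i=0$, $\xi_1=u$ and $\xi_i=0$ for
$i>1$. Its curve is the orbit $t\mapsto e^{tu}x$.

Fix $r,s>0$. Call a tour \emph{short} if $|v_i|<r$ for all $i$ and
$\sum_i|\xi_i|_{y_i}<s$. By \eqr{e:len}, the curve of a short tour has length
less than $8mr+s$. Let $R\subset M$ be the set of points that have a short
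tour. It is open and invariant, and it contains every zero of $u_M$. We will
use three properties:
\begin{itemize}
\item[(1)] The curve of a tour depends continuously, in $W^{1,2}$, on the
tour and its base point.
\item[(2)] Any two short tours based in the same component of $R$ are joined
by a piecewise smooth path of short tours.
\item[(3)] If $x\notin R$, then there is $a\in(\RR^m)^*$ with $a(u)\ge s$ and
\[
 |a(\xi)|\le|\xi|_y\qquad\text{for all $\xi\in\RR^m$ and all $y$ with }
 \dist(Tx,Ty)<r\,.
\]
\end{itemize}

\subsection{Moments and Urysohn width}

The \emph{moment} of a smooth invariant $1$-form $\alpha$ on $M$ is the map
$\Phi:M\to(\RR^m)^*$ given by $\Phi(x)(\xi)=\alpha(\xi_M(x))$. Let
\[
 \Delta_s=\{\,b\in(\RR^m)^*\ :\ b_1,\dots,b_m>0,\ \ b(u)<s\,\}\,.
\]
This simplex has Lebesgue measure $s^m/m!$. The following lemma is a simple
case of Duistermaat--Heckman localization, \cite{DH}, for $2$-forms that may
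be degenerate; cf.\ \cite{KT} and \cite{GGK}.

\begin{Lem}\label{l:dh}
Let $D$ be an invariant open set containing $p$, and suppose that $p$ is the
only zero of $u_M$ in $\overline D$. If the moment $\Phi$ of a smooth
invariant $1$-form satisfies $\Phi(x)(u)\ge s$ for all $x\in\partial D$,
then $\Delta_s\subset\Phi(\overline D)$.
\end{Lem}

The Urysohn width $\UW_{m-1}(Y)$ of a compact metric space $Y$ is the
infimum of those $\delta>0$ for which $Y$ has a finite cover by open sets of
diameter less than $\delta$ with no point in more than $m$ of the sets. The
Hausdorff content $\HC_m(Y)$ is the infimum of $\sum_i r_i^m$ over covers of
$Y$ by balls of radii $r_i$. Guth bounded the Urysohn width of a manifold by
its volume, \cite{Gu}, and this was extended to metric spaces in \cite{LLNR}
and \cite{P}. We use Nabutovsky's form of the result (theorem 1.4 and the
remark after it in the arXiv version of \cite{N}): for every compact metric
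space $Y$ and every integer $m\ge1$,
\begin{equation}\label{e:nab}
 \UW_{m-1}(Y)\le 8m\,\HC_m(Y)^{1/m}\,.
\end{equation}
Let $\cH^m$ be Hausdorff measure, normalized to agree with Riemannian volume,
and let $\omega_m$ be the volume of the unit ball in $\RR^m$. A set of
diameter $\delta$ lies in a closed ball of radius $\delta$, so
$\omega_m\HC_m\le2^m\cH^m$. Thus \eqr{e:nab} gives
\begin{equation}\label{e:uw}
 \cH^m(Y)\ge\omega_m\left(\frac{\UW_{m-1}(Y)}{16\,m}\right)^m.
\end{equation}

\subsection{Large width implies large volume}\label{ss:proof}

For $b\in(\RR^m)^*$ let
\[
 Y_b=\{\,Tx\in X\ :\ |b(\xi)|\le|\xi|_x\ \text{ for all }\xi\in\RR^m\,\}\,.
\]
These are the orbits along which some tangent vector of length at most one
has angular momentum $b$. The set of pairs $(Tx,b)$ with $Tx\in Y_b$ is
closed; in particular, each $Y_b$ is compact.

Let $D$ be the component of $R$ that contains $p$. It is open and invariant.
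The next lemma is the key to the theorem.

\begin{Lem}\label{l:key}
If $p$ is the only zero of $u_M$ in $D$, then $\UW_{m-1}(Y_b)\ge r$ for every
$b\in\Delta_s$.
\end{Lem}

\begin{proof}
Since $R$ is open, $\partial D$ is disjoint from $R$. Hence $p$ is the only
zero of $u_M$ in $\overline D$.

Suppose that $\UW_{m-1}(Y_b)<r$ for some $b\in\Delta_s$; this includes the
case where $Y_b$ is empty. Shrinking an open cover, we can cover $Y_b$ by
finitely many compact subsets of diameter less than $r$, any $m+1$ of which
have empty intersection. For small $\epsilon>0$, their open
$\epsilon$-neighborhoods in $X$ have the same two properties. Let $Z$ be the
open $\epsilon/2$-neighborhood of $Y_b$, and cover the rest of $X$ by
finitely many small balls that miss $Z$. Taking preimages gives a cover of
$M$ by invariant open sets $V_1,\dots,V_N$ such that each $V_j/T$ has
diameter less than $r$ and
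\begin{equation}\label{e:mult}
 \text{if $Tx\in Z$, then $x$ lies in at most $m$ of the $V_j$.}
\end{equation}
Let $\{\rho_j\}$ be a smooth invariant partition of unity subordinate to this
cover.

If $V_j$ meets $\partial D$, let $a_j$ be the functional given by (3) at a
point of $V_j\cap\partial D$. Otherwise let $a_j=0$. In both cases
\begin{equation}\label{e:aj}
 |a_j(\xi)|\le|\xi|_y\qquad\text{for all $y\in V_j$ and $\xi\in\RR^m$.}
\end{equation}
Define $\Phi=\sum_j\rho_j\,a_j$. Then $\Phi(x)(u)\ge s$ for $x\in\partial D$,
and \eqr{e:aj} gives
\begin{equation}\label{e:in}
 Tx\in Y_{\Phi(x)}\qquad\text{for all }x\in M\,.
\end{equation}

We claim that $\Phi$ is a moment. By \eqr{e:aj}, $a_j$ vanishes on the
isotropy algebra of each $y\in V_j$, so it defines an invariant $1$-form on
the orbit $Ty$. Pull this form back to a tubular neighborhood of the orbit by
the equivariant nearest point projection. The result is an invariant $1$-form
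whose moment is the constant $a_j$. Patching these forms with an invariant
partition of unity gives an invariant $1$-form $\theta_j$ on $V_j$ with
moment $a_j$. Then $\Phi$ is the moment of $\sum_j\rho_j\theta_j$.

Lemma \ref{l:dh} now shows that every $b'\in\Delta_s$ equals $\Phi(x)$ for
some $x\in M$. If $b'$ is close enough to $b$, then $Y_{b'}\subset Z$ by
compactness, and so $Tx\in Z$ by \eqr{e:in}. By \eqr{e:mult}, $b'$ is then a
convex combination of at most $m$ of the $a_j$. Thus a neighborhood of $b$ in
$(\RR^m)^*$ is covered by finitely many simplices of dimension at most $m-1$,
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We first write the volume as an integral over momenta. Since $T$ is abelian
and acts effectively, it acts freely on an open set $M_0$ of full measure.
The quotient $X_0=M_0/T$ is a Riemannian $m$-manifold and $M_0\to X_0$ is a
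Riemannian submersion. The set $X\setminus X_0$ is a finite union of orbit
type strata of dimension less than $m$, so it has $\cH^m$ measure zero.

For $x\in M_0$, let $Q_x$ be the matrix of the positive definite quadratic
form $|\xi|_x^2$. The orbit $Tx$ has volume $\sqrt{\det Q_x}$. The set of $b$
with $Tx\in Y_b$ is the ellipsoid $\{b\cdot Q_x^{-1}b\le1\}$, which has
measure $\omega_m\sqrt{\det Q_x}$. By Fubini's theorem,
\begin{equation}\label{e:fub}
 \omega_m\Vol(M)=\int_{X_0}\omega_m\sqrt{\det Q_x}\ d\cH^m
 =\int_{(\RR^m)^*}\cH^m(Y_b)\,db\,.
\end{equation}

Now fix any $L>8\,n^{3/2}\Vol(M)^{1/n}$ and take
\[
 r=\frac{L}{16\,m}\,,\qquad s=\frac L2\,,
\]
so that $8mr+s=L$. If $p$ were the only zero of $u_M$ in $D$, then Lemma
\ref{l:key}, \eqr{e:uw} and \eqr{e:fub} would give
\[
 \Vol(M)\ge\frac{s^m}{m!}\left(\frac{r}{16\,m}\right)^m
 \ge\left(\frac{L^2}{512\,m^3}\right)^m
 =\left(\frac{L^2}{64\,n^3}\right)^{n/2},
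\]
contrary to the choice of $L$. Hence $u_M$ has a zero $q\ne p$ in $D$.

The trivial tours at $p$ and $q$ are short, and their curves are the point
curves $p$ and $q$. By (2), they are joined by a path of short tours. By (1),
the curves of these tours form an element of $\Omega$. Each curve has
constant speed and length less than $L$, so $W\le L^2$. Letting $L$ decrease
to $8\,n^{3/2}\Vol(M)^{1/n}$ gives \eqr{e:main}.
\end{proof}

\section{Length of the shortest closed geodesic}\label{s:geo}

Let $\ell(M)$ be the least length of a non-constant closed geodesic on $M$.
A sweepout in $\Omega$ may be homotopically trivial as a map from $\Sph^2$,
as it always is when $M=\Sph^n$ and $n>2$. It is the symmetry of the curves
that keeps it from being pulled down to point curves.

We use the following facts from \cite{Gv}. If $\sigma$ is an isometry of a
closed manifold, then the $W^{1,2}$ paths $c:[0,1]\to M$ with
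$c(1)=\sigma c(0)$ form a complete Hilbert manifold on which the energy
satisfies the Palais--Smale condition. The critical points are the geodesics
with $c'(1)=d\sigma(c'(0))$. For our involution, restriction to half of the
circle identifies $\Lambda^\sigma$ with this manifold, and the critical
points become closed geodesics.

\begin{Thm}\label{t:geo}
Let $M$ be a closed connected Riemannian manifold of dimension $n=2m$.
Suppose that an $m$-dimensional torus acts on $M$ effectively by isometries
and has a fixed point. Then
\begin{equation}\label{e:geo}
 \ell(M)\le12\,n^{3/2}\,\Vol(M)^{1/n}\,.
\end{equation}
If $M$ is orientable, then $12$ can be replaced by $8$.
\end{Thm}

\begin{proof}
Assume first that $M$ is oriented. Choose a small $\rho>0$ so that $p$ is the
only fixed point of $\sigma$ in $\overline{B_\rho(p)}$. Let $\delta>0$ be the
minimum of $\dist(x,\sigma x)$ over $\partial B_\rho(p)$. Along any sweepout
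in $\Omega$, the point $\gamma_\tau(0)$ moves from $p$ to another fixed point
of $\sigma$, so it crosses $\partial B_\rho(p)$. At that time
$\Length(\gamma_\tau)\ge2\delta$. Therefore $W\ge4\delta^2>0$, while $W$ is
finite by Theorem \ref{t:main}.

The negative gradient flow of the energy on $\Lambda^\sigma$ fixes the point
curves and hence preserves $\Omega$. By the Palais--Smale condition and the
min-max principle, $W$ is a critical value. This gives a closed geodesic of
length $\sqrt W$, and $\sqrt W\le8\,n^{3/2}\Vol(M)^{1/n}$ by \eqr{e:main}.

If $M$ is not orientable, lift the action to the orientation cover. Since the
torus is connected, it fixes both points over a fixed point. The cover has
twice the volume, its closed geodesics project to closed geodesics, and
$8\cdot2^{1/n}<12$.
\end{proof}

The fixed point set of a torus action has the same Euler characteristic as
$M$, so the fixed point exists automatically when $\chi(M)\ne0$. For spheres
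we get a statement in every dimension.

\begin{Cor}\label{c:sph}
Let $n\ge2$. Every Riemannian metric on $\Sph^n$ that is invariant under a
maximal torus of $SO(n+1)$ satisfies $\ell\le8\,n^{3/2}\Vol^{1/n}$.
\end{Cor}

\begin{proof}
For even $n$ this is Theorem \ref{t:geo}. The odd case follows from known
results. The torus then contains the antipodal map, so the metric descends to
$\RR P^n$. Gromov's systolic inequality, with the constant from \cite{N},
gives a non-contractible closed geodesic there of length at most
$n\Vol(\RR P^n)^{1/n}$. Its double lifts to a closed geodesic on $\Sph^n$.
\end{proof}

\subsection{Toric manifolds}

An ordinary sweepout is a continuous path of $W^{1,2}$ closed curves, with no
symmetry imposed, that begins and ends at point curves. It defines a map
$\Sph^2\to M$. \emph{Birkhoff's width} $W_0(g)$ of a metric $g$ is the
infimum of the maximal energy over the sweepouts for which this map is not
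null-homotopic. The width of each non-trivial homotopy class is the energy of
a non-constant closed geodesic; see section 2 of \cite{CM}. Hence
$\ell^2\le W_0$.

A \emph{symplectic toric manifold} is a closed connected symplectic manifold
$(M^{2m},\omega)$ with an effective Hamiltonian action of an $m$-dimensional
torus $T$. Every smooth projective toric variety is one. The metric in the
next theorem need not be related to $\omega$, and the case $K=1$ is that of
invariant metrics.

\begin{Thm}\label{t:toric}
Let $g$ be a Riemannian metric on a symplectic toric manifold $M^n$. If every
element of $T$ is $K$-Lipschitz with respect to $g$, then
\begin{equation}\label{e:toric}
 \ell(M,g)^2\le W_0(g)\le64\,K^4\,n^3\,\Vol(M,g)^{2/n}\,.
\end{equation}
\end{Thm}

\begin{proof}
Let $\bar g$ be $K^2$ times the average of $g$ over $T$. It is invariant and
$g\le\bar g\le K^4g$. So $W_0(g)\le W_0(\bar g)$ and
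$\Vol(\bar g)^{2/n}\le K^4\Vol(g)^{2/n}$. We may therefore assume that $g$ is
invariant and $K=1$.

The action has a fixed point $p$ because it is Hamiltonian. Choose the
coordinates in \eqr{e:lin} so that $\omega$ is positive on each complex
coordinate line. The Hamiltonian $H$ of $u_M$ then has a strict local
extremum at $p$. The level sets of the Hamiltonian of a circle action on a
closed connected symplectic manifold are connected, \cite{At}. It follows
that $H(q)\ne H(p)$ for all $q\ne p$.

Take the path of tours from the proof of Theorem \ref{t:main}, and let
$x(\tau)$ be its path of base points, from $p$ to $q$. The tours at a given
point form an affine space. Moving each tour linearly to the trivial tour and
using (1), we see that the sweepout is homotopic, with its ends fixed, to
$S(t,\tau)=e^{tu}x(\tau)$. Since
\[
 \left|\int S^*\omega\right|
 =\left|\int_0^1\omega\big(u_M,x'(\tau)\big)\,d\tau\right|
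 =|H(q)-H(p)|\ne0\,,
\]
the sweepout is not null-homotopic. Its curves have energy less than $L^2$,
where $L$ is any number larger than $8\,n^{3/2}\Vol(M)^{1/n}$.
\end{proof}

\subsection{Smaller tori}\label{ss:small}

The bound on $W_0$ fails for metrics that are only invariant under a subtorus
of dimension $m-1$. The reason is the well-known three-legged starfish.

Suppose that a Riemannian $2$-sphere contains three disjoint closed metric
balls of radius $L$, each a topological disk, with centers $x_1,x_2,x_3$.
Then every sweepout by curves of length less than $L$ has degree zero.
Indeed, let $w_i(\tau)$ be the local degree at $x_i$ of the part of the
sweepout up to time $\tau$. It is defined and locally constant while
$\gamma_\tau$ misses $x_i$. Near a time when $\gamma_\tau$ meets $x_i$, the
curve lies in the $i$-th disk, so the other two numbers are defined and
equal. Hence the median of $w_1,w_2,w_3$ extends to a constant function of
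$\tau$. It is zero at the start and equals the degree at the end.

Such balls exist in a large round sphere. They also exist in a sphere with
three long thin legs, whose area can be arbitrarily small. The product of one
sphere of the second kind with $m-1$ of the first kind is a metric on the
toric manifold $(\Sph^2)^m$ that is invariant under a subtorus of dimension
$m-1$. It has $W_0\ge L^2$ and arbitrarily small volume.

\section{Establishing Properties (1), (2) and (3) for tours}\label{s:tours}

The curve of a tour is made of $12m$ arcs of constant speed. Each arc and its
length depend continuously on the tour. So if a sequence of tours converges,
then the constant speed curves converge uniformly, and their energies, which
are the squares of their lengths, converge to the energy of the limit. Embed
$M$ isometrically in Euclidean space. The derivatives of the curves then
converge weakly in $L^2$ and their norms converge, so they converge strongly.
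This proves (1).

For (2) and (3) we use the standard argument behind Carath\'eodory's theorem
on convex hulls. Suppose that $u=\xi_1+\dots+\xi_k$ and that points
$y_1,\dots,y_k$ are given. Call $\sum_i|\xi_i|_{y_i}$ the \emph{cost} of this
decomposition.

\begin{Lem}\label{l:car}
Keeping the $y_i$ fixed, any decomposition of $u$ can be deformed, through
decompositions of $u$ and without increasing the cost, to one with at most
$m$ non-zero terms.
\end{Lem}

\begin{proof}
If more than $m$ of the $\xi_i$ are non-zero, then these satisfy a
non-trivial relation $\sum\lambda_i\xi_i=0$. After changing the sign of the
relation if necessary, we have $\sum\lambda_i|\xi_i|_{y_i}\le0$ and some
$\lambda_i<0$. Replace $\xi_i$ by $(1+t\lambda_i)\xi_i$ and increase $t$ from
zero until one of the factors first vanishes. The sum remains $u$, the cost
does not increase, and the number of non-zero terms drops. Now repeat.
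\end{proof}

To prove (2), we first show that the short tours at a fixed point $x\in R$
form a connected set. Call the $i$-th slot of a tour empty if $\xi_i=0$. The
vector $v_i$ in an empty slot can be moved freely in the ball of radius $r$.
A term can be transferred to an empty slot at constant cost: first make the
two tangent vectors equal, and then move the element of $\RR^m$ linearly from
one slot to the other.

Given two short tours at $x$, Lemma \ref{l:car} and these transfers deform
the first to a short tour whose last $m$ slots are empty, and the second to
one whose first $m$ slots are empty. After moving the vectors in the empty
slots, the two tours have the same $v_1,\dots,v_{2m}$. The segment between
them consists of short tours, since the cost is convex in the $\xi_i$.

The space $\cT$ of all short tours is an open subset of an affine bundle over
$M$. Thus $\cT$ is a manifold and the projection $\cT\to R$ is open and onto.
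We have just shown that its fibers are connected. Hence the preimage of a
component of $R$ is a connected manifold, which gives (2).

To prove (3), fix $x\notin R$ and set
\[
 N(\xi)=\inf\Big\{\sum_{i=1}^k|\xi_i|_{y_i}\ :\ k\ge1,\ \
 \sum_{i=1}^k\xi_i=\xi,\ \ \dist(x,y_i)<r\Big\}\,.
\]
This is a seminorm on $\RR^m$, and $N(\xi)\le|\xi|_y$ whenever
$\dist(x,y)<r$. Since $|\xi|_y$ depends only on the orbit of $y$, the same
holds whenever $\dist(Tx,Ty)<r$. If $N(u)<s$, then Lemma \ref{l:car} gives a
decomposition of $u$ with at most $m$ terms and cost less than $s$. Writing
$y_i=\exp_x(v_i)$ with $|v_i|<r$ and leaving the other slots empty gives a
short tour at $x$, contradicting $x\notin R$. So $N(u)\ge s$. The
Hahn--Banach theorem gives a linear functional $a$ with $a(u)=N(u)$ and
$|a|\le N$, which proves (3).

\appendix

\section{Proof of Lemma \ref{l:dh}}\label{s:A}

Call a smooth invariant $1$-form on $M$ \emph{admissible} if its moment
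$\Phi$ satisfies $\Phi(x)(u)\ge s$ for all $x\in\partial D$. The admissible
forms are a convex set. Fix a smooth function $f$ on $(\RR^m)^*$ with compact
support in $\Delta_s$. For admissible $\alpha$ the function $f(\Phi)$
vanishes near $\partial D$, and we set
\[
 I(\alpha)=\int_Df(\Phi)\,(d\alpha)^m\,.
\]
We will show that
\begin{equation}\label{e:I}
 I(\alpha)=\pm\,m!\int f(b)\,db\,.
\end{equation}
This proves the lemma. For if some $b\in\Delta_s$ were not in the compact set
$\Phi(\overline D)$, then a non-negative bump function $f$ at $b$ with small
support would make the left side zero and the right side non-zero.

We first show that $I$ does not depend on $\alpha$. Let
$\alpha_t=\alpha+t\beta$ be a segment of admissible forms with moments
$\Phi_t=\Phi+t\Psi$, and write $\eta=d\alpha_t$. Let $\iota_j$ be contraction
with the Killing field of the $j$-th basis vector of $\RR^m$. Invariance and
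Cartan's formula give $\iota_j\eta=-d\Phi_{t,j}$. The form $\beta\wedge\eta^m$
has degree $n+1$ and so vanishes. Applying $\iota_j$ to it gives
\[
 \Psi_j\,\eta^m=m\,d\Phi_{t,j}\wedge\beta\wedge\eta^{m-1}\,.
\]
Consequently,
\begin{align*}
 \frac{d}{dt}\big(f(\Phi_t)\,\eta^m\big)
 &=\sum_j(\partial_jf)(\Phi_t)\,\Psi_j\,\eta^m
   +m\,f(\Phi_t)\,d\beta\wedge\eta^{m-1}\\
 &=m\,d\big(f(\Phi_t)\,\beta\wedge\eta^{m-1}\big)\,.
\end{align*}
The form being differentiated on the right vanishes near $\partial D$, so
$I(\alpha_t)$ is constant by Stokes' theorem.

It remains to compute $I$ for one admissible form. In normal coordinates
$z_j=r_je^{i\vartheta_j}$ at $p$, the action is given by \eqr{e:lin}. The
form $\frac12\sum_jr_j^2\,d\vartheta_j$ is smooth and invariant, and its
moment is $(\pi r_1^2,\dots,\pi r_m^2)$. Use an invariant cutoff function to
interpolate between this form and the metric dual of $u_M$. This gives an
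invariant $1$-form $\alpha_*$ on $M$ that equals
$\frac12\sum_jr_j^2\,d\vartheta_j$ on a small ball $B$ about $p$ with
$\overline B\subset D$, and that satisfies $\alpha_*(u_M)>0$ on
$\overline D\setminus\{p\}$.

For large $\lambda$ we have $\lambda\alpha_*(u_M)\ge s$ on the compact set
$\overline D\setminus B$. Then $\lambda\alpha_*$ is admissible, and only $B$
contributes to $I(\lambda\alpha_*)$. On $B$ its moment has components
$b_j=\lambda\pi r_j^2$, the image of $B$ contains $\Delta_s$, and
\[
 d(\lambda\alpha_*)=\sum_jdb_j\wedge\frac{d\vartheta_j}{2\pi}\,.
\]
Integrating over the angles gives \eqr{e:I}. \qed

\end{document}
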